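\documentclass[reqno,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\|#1\|}
\def\IR{\mathbb{R}}
\def\IZ{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cW{\mathcal{W}}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Lattice Homomorphisms and Isomorphisms]{A Characterization of the Lattice Homomorphisms and Isomorphisms between Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

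\begin{abstract}
Biegert proved that for $p,q\in(1,\infty)$ every lattice homomorphism $T$ from $W^{1,p}_0(\Omega_1)$ into $W^{1,q}(\Omega_2)$ has the form $Tu=(u\circ\xi)g$. In Theorem \ref{thm:main} we determine exactly which pairs $(\xi,g)$ occur, with a two-sided estimate for $\norm{T}$. The result covers arbitrary open sets $\Omega_1\subset\IR^N$ and $\Omega_2\subset\IR^M$, all $p,q\in[1,\infty)$, the full space $W^{1,p}(\Omega_1)$, and all bounded disjointness preserving operators. In Theorem \ref{thm:iso} we show that a lattice isomorphism forces $p=q$ and $N=M$, that $\xi$ is then quasiconformal whatever the value of $p$, and that $g$ is comparable to $|\det D\xi|^{1/p-1/N}$. Theorem \ref{thm:iff} lists all lattice isomorphisms. Finally, for $p>N\geq2$ and $N\neq4$, two bounded open sets have isomorphic lattices $W^{1,p}_0$ if and only if they are quasiconformally equivalent (Theorem \ref{thm:class}). This is false for $1<p<N$.
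\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A linear map $T$ between two spaces of functions is a weighted composition operator if $Tu=(u\circ\xi)g$ for a mapping $\xi$ and a function $g$. As in \cite{B}, we call $(\xi,g)$ a CoMu-representation of $T$. To describe a class of operators in these terms one has to do two things: show that a representation exists, and say which pairs occur. The classical Banach--Stone Theorem does both for the surjective isometries between spaces of continuous functions.

For lattice homomorphisms between Sobolev spaces the first step is due to Markus Biegert \cite[Theorems 4.4, 4.8, 4.13]{B}. He assumed $p,q\in(1,\infty)$ and treated operators defined on $W^{1,p}_0(\Omega_1)$ or on $\cW^{1,p}(\Omega_1)$, the closure of $W^{1,p}(\Omega_1)\cap C_c(\overline\Omega_1)$. For isomorphisms he showed that $\xi$ is bijective up to polar sets, and he left aside whether they exist for $p\ne q$. Biegert and Robin Nittka \cite{BN} went on to study isometries, and asked whether their hypothesis of order boundedness is redundant. See also van Imhoff \cite{vI} for spaces of continuous functions and Hamad \cite{Ha} for the isometric classification of Sobolev spaces.

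The second step is classical in two special cases. For $\xi=\mathrm{id}$ it is the description of Sobolev multipliers by Maz'ya and Shaposhnikova \cite{MS}. For $g=1$ it is the theory of composition operators, developed mainly for homogeneous spaces by Ukhlov \cite{U} and by Vodop'yanov and Ukhlov \cite{VU}. In 1975 Vodop'yanov and Gol'dshtein \cite{VG} proved that an order isomorphism between spaces $W^{1,N}$ which satisfies several additional conditions is the composition with a quasiconformal mapping. Lewis \cite{Le} had obtained an analogue for Royden algebras. For $p\neq N$, isomorphisms with $g=1$ come from locally bi-Lipschitz mappings; see \cite{VE} and the survey \cite{GU}.

In this article we carry out the second step for general pairs. It does not reduce to the two special cases, because the composition and the multiplication need not be bounded separately (Example \ref{ex:radial}). Our criterion (Theorem \ref{thm:main}) involves the images under $\xi$ of the measures
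\[ |g|^q|D\xi|^q\,dy\qquad\text{and}\qquad(|g|^q+|\nabla g|^q)\,dy. \]
The first image must satisfy a weighted form of the distortion condition of Vodop'yanov and Ukhlov, and the second a capacitary condition of Maz'ya's type. We use this to find all lattice isomorphisms. Once a weight is allowed, the relevant geometry turns out to be quasiconformal for every $p$, not only for $p=N$. For instance, for fixed $p\geq 2$ all bounded simply connected plane domains have isomorphic lattices $W^{1,p}_0$.

Section \ref{sec:pre} sets up a framework for all the Sobolev spaces concerned. In Section \ref{sec:rep} we extend Biegert's representation to the exponent $1$, to the full space $W^{1,p}$, and to bounded disjointness preserving operators, which answers the question from \cite{BN}. Section \ref{sec:char} contains the characterization and Section \ref{sec:iso} the results on isomorphisms. The examples in Section \ref{sec:ex} show the limits of these results.

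\section{Preliminaries and Setting}\label{sec:pre}

In this section $\Omega\subset\IR^N$ is open and non-empty and $p\in[1,\infty)$. Functions are real-valued, $|\cdot|$ is the Euclidean norm or the operator norm, and $\norm{\cdot}_s$ is the norm of $L^s$. On $W^{1,p}(\Omega)$ we use $\norm{u}^p:=\norm{u}_p^p+\norm{\nabla u}_p^p$. The map $u\mapsto|u|$ is continuous and preserves this norm.

Two functions are \emph{disjoint} if $|u|\wedge|v|=0$. A linear map is \emph{disjointness preserving} if it sends disjoint pairs to disjoint pairs. It is a \emph{lattice homomorphism} if $|Tu|=T|u|$ for all $u$, and a \emph{lattice isomorphism} if it is also bijective. Lattice homomorphisms between closed sublattices of Sobolev spaces preserve disjointness. They are bounded, as is every positive linear map between such spaces \cite[Theorem 2.30]{B}.

\subsection{Envelopes}

\begin{definition}
Let $X$ be a locally compact separable metrizable space containing $\Omega$ as a dense open subspace. Put
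\[ \cC(X):=\{u\in C_c(X):u|_\Omega\in W^{1,p}(\Omega)\},\qquad
   \cD(X):=\{u\in\cC(X):u|_\Omega\in C^\infty(\Omega)\}. \]
We call $X$ an \emph{envelope} of $\Omega$ if $\cC(X)$ is uniformly dense in $C_c(X)$ and the inclusion of $\Omega$ extends to a continuous map $\pi:X\to\IR^N$. The closure of $\cC(X)$ in $W^{1,p}(\Omega)$ is denoted by $W^{1,p}(\Omega,X)$.
\end{definition}

The space $\cC(X)$ is an algebra, stable under multiplication by the components of $\pi$ and under composition with Lipschitz functions vanishing at $0$. Hence $W^{1,p}(\Omega,X)$ is a closed sublattice containing $W^{1,p}_0(\Omega)$. Since $\Omega$ is dense in $X$, we have $\pi^{-1}(\Omega)=\Omega$.

\begin{example}\label{ex:env}
The envelope $X=\Omega$ gives $W^{1,p}_0(\Omega)$, and $\cD(\Omega)$ is the space of test functions. The envelope $X=\overline\Omega$ gives $\cW^{1,p}(\Omega)$.

To obtain $W^{1,p}(\Omega)$ we imitate Fukushima's regular representation of Dirichlet spaces \cite{F}. By the Meyers--Serrin Theorem, $W^{1,p}(\Omega)$ has a dense sequence $(e_n)$ of bounded continuous functions with bounded supports. Let $\widehat\Omega$ be the closure of the image of $x\mapsto(x,e_1(x),e_2(x),\dots)$ in $\IR^N\times\prod_n[-\norm{e_n}_\infty,\norm{e_n}_\infty]$, and let $\pi$ be the first projection. Then $\cC(\widehat\Omega)$ contains all $e_n$ and all $\varphi\circ\pi$ with $\varphi\in\cD(\IR^N)$. By the Stone--Weierstrass Theorem $\widehat\Omega$ is an envelope, and $W^{1,p}(\Omega,\widehat\Omega)=W^{1,p}(\Omega)$.
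\end{example}

For the rest of this section $X$ is an envelope, $\cC:=\cC(X)$ and $V:=W^{1,p}(\Omega,X)$.

\begin{lemma}\label{lem:smooth}
Every $u\in\cC$ is the limit, in norm and uniformly, of a sequence in $\cD(X)$. If $K\subset O\subset X$ with $K$ compact and $O$ open, then there is $\chi\in\cD(X)$ with $0\le\chi\le1$, $\chi=1$ on $K$ and $\supp\chi\subset O$.
\end{lemma}

\begin{proof}
Let $U$ be a relatively compact open neighbourhood of $\supp u$, and let $(\zeta_i)\subset\cD(\Omega)$ be a locally finite partition of unity on $\Omega$. Mollify $\zeta_iu$ to $v_i\in\cD(U\cap\Omega)$, keeping the supports locally finite, so that $\norm{v_i-\zeta_iu}+\norm{v_i-\zeta_iu}_\infty<2^{-i}\varepsilon$. Then $u+\sum_i(v_i-\zeta_iu)$ lies in $\cD(X)$ and is $\varepsilon$-close to $u$ in both norms.

For the second claim take $f\in C_c(O)$ with $f=1$ on $K$, and $u\in\cD(X)$ with $\norm{u-f}_\infty<1/4$. Compose $u$ with a smooth function $\IR\to[0,1]$ which is $0$ below $1/4$ and $1$ above $3/4$.
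\end{proof}

We fix $\chi_k\in\cD(X)$ such that $0\le\chi_k\le1$, $\chi_{k+1}=1$ on $\supp\chi_k$, and every compact set lies in some $\{\chi_k=1\}$.

\subsection{Capacity}

For $A\subset X$ let
\[ \Cp(A):=\inf\{\norm{v}^p:v\in V,\ v\ge1\text{ a.e. on }O\cap\Omega\text{ for some open }O\supset A\}. \]
Sets of capacity zero are \emph{polar}, and \emph{q.e.} means outside a polar set. For $X=\overline\Omega$ this is the relative capacity used in \cite{B}. The next two lemmas follow the method of functional completion of Aronszajn and Smith \cite{AS}.

\begin{lemma}\label{lem:polar}
\begin{enumerate}
\item Let $K\subset O\subset X$ with $K$ compact and $O$ open, and let $v\in V$ satisfy $v\ge1$ a.e. on $O\cap\Omega$. Then $v^+$ is a limit of functions $0\le w\in\cC$ with $w\ge1$ on $K$.
\item A set $P$ is polar if and only if there are $0\le u_n\in\cC$ with $\sum\norm{u_n}<\infty$ and $\sum u_n=\infty$ on $P$.
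\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\chi$ from Lemma \ref{lem:smooth} and $v_k\in\cC$ with $v_k\to v$. Then $v_k\vee\chi\to v\vee\chi=v^+$.

(2) Given such $u_n$, the open set $\{\sum u_n>t\}$ contains $P$ and has capacity at most $(\sum\norm{u_n}/t)^p$. Conversely, let $P$ be polar and $\varepsilon>0$. Choose $O\supset P$ and $v$ as in the definition with $\norm{v}<\varepsilon$, and compact sets $K_j\uparrow O$. By (1) there are $0\le w_j\in\cC$ with $w_j\ge1$ on $K_j$ and $\norm{w_j-v^+}<2^{-j}\varepsilon$. The functions $w_1,|w_2-w_1|,|w_3-w_2|,\dots$ have sum at least $1$ on $O$, and their norms have sum at most $3\varepsilon$. Collect these functions for $\varepsilon=2^{-m}$, $m\geq1$.
\end{proof}

So countable unions of polar sets are polar, every polar set lies in a Borel polar set, and polar sets meet $\Omega$ in null sets. Multiplying by test functions, one sees that a subset of $\Omega$ is polar exactly when its classical $p$-capacity is zero.

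We call a function on $\Omega$ \emph{ACL} if it is locally absolutely continuous on almost every line parallel to a coordinate axis.

\begin{lemma}\label{lem:version}
Let $u\in V$ and $u_n\in\cC$ with $\sum\norm{u_n-u}<\infty$. Then $(u_n)$ converges q.e. on $X$, and up to a polar set the limit $\tilde u$ depends only on $u$. Moreover:
\begin{enumerate}
\item The map $u\mapsto\tilde u$ preserves linear and lattice operations q.e.
\item If $v_n\to v$ in $V$, then $\tilde v_n\to\tilde v$ q.e. along a subsequence.
\item The function $\tilde u|_\Omega$ is ACL, and a polar subset of $\Omega$ misses almost every line parallel to an axis.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:polar}(2) to $|u_{n+1}-u_n|$, and to $|u_n-u_n'|$ for a second sequence $(u_n')$. This gives the first statement, and (1) follows.

For (2) we may assume $v=0$ and $\sum\norm{v_n}<\infty$. Write $v_n$ as a telescoping series $\sum_kv_{n,k}$ with terms in $\cC$, such that $\tilde v_n=\sum_kv_{n,k}$ q.e. and $\sum_k\norm{v_{n,k}}\le\norm{v_n}+2^{-n}$. Then $\sum_n|\tilde v_n|\le\sum_{n,k}|v_{n,k}|<\infty$ q.e.

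For (3) let $w_n\in\cC$ with $\sum\norm{w_n}<\infty$. By Fubini's Theorem, on almost every line the series $\sum w_n$ converges in $W^{1,1}(I)$, hence uniformly, for each compact segment $I\subset\Omega$. Both claims follow.
\end{proof}

Any real function equal to $\tilde u$ q.e. is called a \emph{version} of $u$. For $X=\Omega$ and $X=\overline\Omega$ these are the quasi continuous representatives used in \cite{B}.

\subsection{Trace Inequalities}

Let $q\in[1,\infty)$ and define $r\in(1,\infty]$ by $1/r=\max\{1/q-1/p,0\}$. For a Borel measure $\mu$ on $X$ and $j\in\IZ$ put
\[ \kappa_j:=\inf\{\Cp(O):O\text{ open},\ \mu(O)>2^j\},\qquad
   a_j:=2^{j/q}\kappa_j^{-1/p},\qquad[\mu]:=\norm{(a_j)}_{\ell^r(\IZ)}, \]
where $\inf\emptyset=\infty$. For $q\ge p$, finiteness of $[\mu]$ means that $\mu(O)\le C\Cp(O)^{q/p}$ for all open $O$. In the classical setting the next lemma is due to Maz'ya \cite{M} and, for $q<p$, to Maz'ya and Netrusov \cite{MN}.

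\begin{lemma}\label{lem:trace}
The least constant $A\in[0,\infty]$ with $\norm{u}_{L^q(\mu)}\le A\norm{u}$ for all $u\in\cC$ satisfies $[\mu]/2\le A\le16[\mu]$.
\end{lemma}

\begin{proof}
Let $[\mu]<\infty$ and $u\in\cC$. For $k\in\IZ$ put $O_k:=\{|u|>2^k\}$ and $u_k:=(|u|-2^{k-1})^+\wedge2^{k-1}$. Then $2^{k-1}\Cp(O_k)^{1/p}\le\norm{u_k}$ and $\sum\norm{u_k}^p\le\norm{u}^p$. Since $(a_j)$ is bounded, $\mu(O_k)<\infty$. Let $k(j)$ be the largest $k$ with $2^j<\mu(O_k)\le2^{j+1}$, for those $j$ for which there is one. Then $2^j\le a_j^q\Cp(O_{k(j)})^{q/p}$, so
\[ \int|u|^q\,d\mu\le\sum_k2^{(k+1)q}\mu(O_k)\le4\sum_j2^j2^{(k(j)+1)q}
   \le4^{q+1}\sum_ja_j^q\norm{u_{k(j)}}^q. \]
The last sum is at most $[\mu]^q\norm{u}^q$ by H\"older's inequality. Hence $A\le16[\mu]$.

Now let $A<\infty$ and $\varepsilon>0$. Consider finitely many $j$ with $\kappa_j<\infty$, and numbers $\lambda_j\ge0$. By Lemma \ref{lem:polar}(1) there are $0\le w_j\in\cC$ with $\mu\{w_j\ge1\}>2^j$ and $\norm{w_j}^p\le\kappa_j+\varepsilon$. The function $w:=\max_j\lambda_jw_j$ satisfies $\norm{w}^p\le\sum\lambda_j^p\norm{w_j}^p$. Its decreasing rearrangement with respect to $\mu$ is at least $\lambda_j$ on $(2^{j-1},2^j)$. Letting $\varepsilon\to0$ we get
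\[ \Big(\sum2^{j-1}\lambda_j^q\Big)^{1/q}\le A\Big(\sum\lambda_j^p\kappa_j\Big)^{1/p}. \]
So the diagonal operator $(a_j)$ from $\ell^p$ to $\ell^q$ has norm at most $2A$. This norm is $[\mu]$.
\end{proof}

\subsection{Approximate Derivatives}\label{ss:ad}

We call a measurable map $f$ on a measurable set $A$ \emph{approximately differentiable} if almost all of $A$ is covered by countably many measurable sets on each of which $f$ agrees with a $C^1$ map. Two $C^1$ maps have the same derivative a.e. on the set where they agree. So $Df$ is well defined a.e., and the rules for products, quotients and compositions with $C^1$ maps hold. Functions in $W^{1,1}_\loc$ are approximately differentiable, with their weak derivative as $Df$ \cite[Section 6.6]{EG}.

Suppose that $A\subset\IR^N$, that $f:A\to\IR^N$ is approximately differentiable and injective off a null set, and that $Df$ is invertible a.e. Then $f$ is injective on a set $E\subset A$ of full measure which is a countable union of Borel sets on each of which $f$ agrees with a $C^1$ diffeomorphism. We call $E$ a \emph{good set}. For Borel functions $\phi\ge0$ we have
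\begin{equation}\label{eq:area}
 \int_A(\phi\circ f)\,|\det Df|=\int_{f(E)}\phi .
\end{equation}
In particular, preimages of null sets are null sets.

\section{General Representation Theorem}\label{sec:rep}

From now on $\Omega_1\subset\IR^N$ and $\Omega_2\subset\IR^M$ are non-empty open sets, $p,q\in[1,\infty)$, and
\[ V_1:=W^{1,p}(\Omega_1,X_1),\qquad V_2:=W^{1,q}(\Omega_2,X_2) \]
for envelopes $X_j$ with maps $\pi_j$. The functions $\chi_k$ belong to $X_1$.

\begin{definition}
A \emph{CoMu-representation} of $T:V_1\to V_2$ is a pair of Borel maps $\xi:X_2\to X_1$ and $g:X_2\to\IR$ such that $\widetilde{Tu}=(\tilde u\circ\xi)g$ q.e. on $X_2$, for every $u\in V_1$ and every version $\tilde u$.
\end{definition}

Subdividing an order interval, as in the next proof, is a known device for proving order boundedness in Banach lattices; compare \cite{dP,MW}. The Sobolev norm is not monotone, so we combine it with Rellich's Theorem.

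\begin{lemma}\label{lem:sign}
Let $T:V_1\to V_2$ be bounded and disjointness preserving. Then $|T|u||=|Tu|$ for all $u$, and $|Tu+Tw|=|Tu|+|Tw|$ for all $u,w\ge0$.
\end{lemma}

\begin{proof}
For $a,b\in V_1$ the functions $a-a\wedge b$ and $b-a\wedge b$ are disjoint. So at almost every point $T(a\wedge b)$ equals $Ta$ or $Tb$. The choice $b=-a$ gives the first claim.

Let $u,w\ge0$, $v:=u+w$ and $w_n:=\min_{0\le k\le n}|u-\frac knv|$. Then $0\le w_n\le v/n$ and $|\nabla w_n|\le|\nabla u|+|\nabla v|$. Thus $\nabla w_n$ tends to $0$ in the sense of distributions and is dominated by a fixed function in $L^p$. Hence $w_n\to0$ weakly in $V_1$, also for $p=1$. Therefore $Tw_n\to0$ weakly in $V_2$, and by Rellich's Theorem in $L^1_\loc(\Omega_2)$. By the first paragraph,
\[ |Tw_n|\ge\min_{0\le t\le1}|Tu-t\,Tv|\quad\text{a.e.} \]
So $Tu$ lies between $0$ and $Tv$ a.e., which is the second claim.
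\end{proof}

\begin{theorem}\label{thm:rep}
A linear map $T:V_1\to V_2$ has a CoMu-representation $(\xi,g)$ if and only if it is bounded and disjointness preserving. The function $g$ is unique q.e., and $\xi$ is unique q.e. on $\{g\ne0\}$. The map $T$ is a lattice homomorphism if and only if it has a CoMu-representation with $g\ge0$.
\end{theorem}

\begin{proof}
A map with a CoMu-representation preserves disjointness, and its graph is closed by Lemma \ref{lem:version}(2). Now let $T$ be bounded and disjointness preserving.

\smallskip\noindent\textbf{Step 1:} A countable sublattice.
For each $k$ the space $\{u\in\cC(X_1):\supp u\subset\supp\chi_k\}$ is separable for the norm $\norm{u}+\norm{u}_\infty$. Let $\cL\subset\cC(X_1)$ be a countable $\mathbb{Q}$-linear sublattice containing all $\chi_k$ and a dense subset of each of these spaces. Every function in $C_c(X_1)$ is a uniform limit of functions in $\cL$ supported in one set $\supp\chi_k$. Fix Borel versions of $Tu$ for $u\in\cL$, and put $\ell_y(u):=\widetilde{Tu}(y)$.

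\smallskip\noindent\textbf{Step 2:} Construction of $\xi$ and $g$.
By Lemmas \ref{lem:sign} and \ref{lem:version}(1), for $y$ outside a Borel polar set the map $\ell_y$ is $\mathbb{Q}$-linear, has constant sign on the positive cone of $\cL$, and satisfies $|\ell_y(|u|)|=|\ell_y(u)|$. So $\ell_y$ or $-\ell_y$ preserves the modulus. In particular $|\ell_y(u)|\le|\ell_y(\chi_{k+1})|\,\norm{u}_\infty$ if $\supp u\subset\supp\chi_k$. Hence $\ell_y$ or $-\ell_y$ extends to a lattice homomorphism $C_c(X_1)\to\IR$. This is a Radon measure whose support cannot contain two points. Thus $\ell_y=g(y)\delta_{\xi(y)}$ for some $g(y)\in\IR$ and $\xi(y)\in X_1$.

Put $g:=0$ on the exceptional set, and let $\xi$ be constant on $\{g=0\}$. Both maps are Borel, since $g(y)=\lim_k\ell_y(\chi_k)$ off the exceptional set, and $u(\xi(y))=\ell_y(u)/g(y)$ for $u\in\cL$ when $g(y)\neq0$. By the choice of $\cL$ and Lemma \ref{lem:version}(2), we have $\widetilde{Tu}=(u\circ\xi)g$ q.e. for every $u\in\cC(X_1)$.

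\smallskip\noindent\textbf{Step 3:} Extension to $V_1$.
Let $P\subset X_1$ be polar and take $u_n$ from Lemma \ref{lem:polar}(2). Since $\sum Tu_n$ converges in $V_2$, a subsequence of the partial sums of $g\sum u_n\circ\xi$ has a finite limit q.e. Hence $\xi^{-1}(P)\cap\{g\ne0\}$ is polar. The formula for $u\in V_1$ now follows by approximation from $\cC(X_1)$, using Lemma \ref{lem:version}(2) in both spaces.

\smallskip
For any representation and quasi every $y$, the measure $g(y)\delta_{\xi(y)}$ agrees with $\ell_y$ on $\cL$. This proves uniqueness. If $T$ is positive then $g\ge0$, and if $g\ge0$ then $|Tu|=T|u|$.
\end{proof}

For $N=M$ and $p\ne2$, every linear isometry $W^{1,p}(\Omega_1)\to W^{1,p}(\Omega_2)$ preserves disjointness \cite[Theorem 3.2]{BN}. By Theorem \ref{thm:rep} it satisfies $|Tu|\le|Tv|$ whenever $|u|\le|v|$. So it is order bounded, which was left open in \cite[Section 3]{BN}.

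For bijections even boundedness is automatic. The analogue for spaces of continuous functions is due to Jarosz \cite{J}.

\begin{proposition}\label{prop:auto}
Every disjointness preserving linear bijection $T:V_1\to V_2$ is bounded. If $(\xi,g)$ represents $T$, then $(\xi,|g|)$ represents a lattice isomorphism $|T|:V_1\to V_2$.
\end{proposition}

\begin{proof}
Call $x\in\Omega_1$ bad if $T$ is unbounded on $W^{1,p}_0(B)$ for every ball $B\subset\Omega_1$ centred at $x$. Suppose there are infinitely many bad points. Then there are disjoint balls $B_n$ and $u_n\in W^{1,p}_0(B_n)$ with $\norm{u_n}\le2^{-n}$ and $\norm{Tu_n}\ge n$. For $u:=\sum u_n$ the functions $Tu_n$ and $T(u-u_n)$ are disjoint. So $\norm{Tu}\ge n$ for all $n$, which is absurd.

Now let $u_n\to0$ and $Tu_n\to Tw$. Let $T$ be bounded on $W^{1,p}_0(B)$, let $\varphi\in\cD(B)$ with $|\varphi|\le1$, and choose $\zeta\in\cD(B)$ with $\zeta=1$ on $\supp\varphi$. Since $T(\zeta u_n)\to0$, we have $T((1-\zeta)(u_n-w))\to T(\zeta w)$. So $T(\zeta w)$ is disjoint from $T(\varphi w)$. But $|T(\varphi w)|\le|T(\zeta w)|$ by Theorem \ref{thm:rep}, applied on $W^{1,p}_0(B)$. Hence $T(\varphi w)=0$ and $\varphi w=0$. Thus $w=0$ a.e., and $T$ is bounded by the Closed Graph Theorem.

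By Theorem \ref{thm:rep} we have $|T(|u|\wedge|v|)|=|Tu|\wedge|Tv|$, so $T^{-1}$ also preserves disjointness. The map $|T|u:=|Tu^+|-|Tu^-|$ is represented by $(\xi,|g|)$. By Lemma \ref{lem:sign}, $|T^{-1}|$ is its inverse.
\end{proof}

\section{Characterization of Lattice Homomorphisms}\label{sec:char}

\subsection{Weakly Differentiable Pairs}

Let $\xi:\Omega_2\to X_1$ and $g:\Omega_2\to\IR$ be Borel maps. Put $G:=\{g\ne0\}$ and $G_0:=G\cap\xi^{-1}(\Omega_1)$. Suppose that
\begin{equation}\label{eq:W1}
 (u\circ\xi)g\in W^{1,1}_\loc(\Omega_2)\quad\text{for all }u\in\cD(X_1).
\end{equation}
Taking $u=\chi_k$ we see that $g$ is approximately differentiable, with $\nabla g=0$ a.e. off $G$. Hence $u\circ\xi$ is approximately differentiable on $G$ for $u\in\cD(X_1)$, and so is $\xi$ on $G_0$. We put $D\xi:=0$ off $G_0$.

\begin{definition}
The pair $(\xi,g)$ is \emph{weakly differentiable} if \eqref{eq:W1} holds and
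\begin{equation}\label{eq:W2}
 \nabla(u\circ\xi)=0\quad\text{a.e. on }G\setminus G_0\text{ for all }u\in\cD(X_1).
\end{equation}
In this case we define Borel measures $\nu$ on $\Omega_1$ and $\mu$ on $X_1$ by
\[ \nu(A):=\int_{\xi^{-1}(A)}|g|^q|D\xi|^q,\qquad
   \mu(A):=\int_{\xi^{-1}(A)}\big(|g|^q+|\nabla g|^q\big). \]
\end{definition}

For such a pair and $u\in\cD(X_1)$ we have
\begin{equation}\label{eq:chain}
 \nabla\big((u\circ\xi)g\big)=(u\circ\xi)\nabla g+g\,D\xi^{t}\,(\nabla u\circ\xi)\quad\text{a.e. on }\Omega_2,
\end{equation}
where the last term is read as $0$ off $G_0$.

\begin{remark}
For $V_1=W^{1,p}_0(\Omega_1)$ and $X_1=\Omega_1$, condition \eqref{eq:W2} is void. Condition \eqref{eq:W1} then just says that $g_k:=(\chi_k\circ\xi)g$ and $g_k\xi$ are in $W^{1,1}_\loc$ for all $k$. Indeed, for large $k$ we have $(u\circ\xi)g=F(g_k,g_k\xi)$ with the Lipschitz function $F(t,z):=t\,u(z/t)$, $F(0,z):=0$.
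\end{remark}

The next lemma separates the two terms in \eqref{eq:chain}.

\begin{lemma}\label{lem:key}
Let $T:V_1\to W^{1,q}(\Omega_2)$ be bounded with $Tu=(u\circ\xi)g$ a.e. for $u\in\cC(X_1)$. Let $u\in\cD(X_1)$, and let $\phi$ be the sum of a constant and a function in $\cD(\Omega_1)$. Then
\[ \norm{(\phi\circ\xi)\,g\,\nabla(u\circ\xi)}_{L^q(G)}\le\norm{T}\,\norm{\phi\nabla u}_p. \]
\end{lemma}

\begin{proof}
Let $s_n(t):=\dist(t,\frac1n\IZ)$ and $u_n:=\phi\cdot(s_n\circ u)\in\cC(X_1)$. The function $s_n$ is piecewise affine with slopes $\pm1$, and $0\le s_n\le1/n$. Hence $\norm{u_n}\to\norm{\phi\nabla u}_p$. On $G$, the function $Tu_n$ is the product of the approximately differentiable functions $(\phi\circ\xi)g$ and $s_n(u\circ\xi)$. So $|\nabla Tu_n|\to|(\phi\circ\xi)g|\,|\nabla(u\circ\xi)|$ a.e. on $G$. Now apply Fatou's Lemma.
\end{proof}

\subsection{Necessary and Sufficient Conditions}

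Recall that $1/r=\max\{1/q-1/p,0\}$, and that $V_1$ may be any of $W^{1,p}_0(\Omega_1)$, $\cW^{1,p}(\Omega_1)$ and $W^{1,p}(\Omega_1)$.

\begin{theorem}\label{thm:main}
The lattice homomorphisms $T:V_1\to W^{1,q}(\Omega_2)$ are exactly the maps given by $Tu=(\tilde u\circ\xi)g$ a.e., where $\xi:\Omega_2\to X_1$ and $g:\Omega_2\to[0,\infty)$ are Borel maps such that
\begin{enumerate}
\item[(C1)] $(\xi,g)$ is weakly differentiable;
\item[(C2)] $\nu=H^q\,dx$ with $0\le H\in L^r(\Omega_1)$, and $H=0$ if $q>p$;
\item[(C3)] $[\mu]<\infty$.
\end{enumerate}
With real-valued $g$ one obtains exactly the bounded disjointness preserving operators. In both cases
\[ \max\Big\{\frac{[\mu]}4,\ \frac{\norm{H}_r}N\Big\}\le\norm{T}\le16[\mu]+\norm{H}_r. \]
\end{theorem}

\begin{proof}
\textbf{Necessity.} By Theorem \ref{thm:rep} with $X_2=\widehat\Omega_2$, the operator has the stated form, so \eqref{eq:W1} holds. Apply Lemma \ref{lem:key} with $\phi=1-\zeta_n$, where $0\le\zeta_n\in\cD(\Omega_1)$ increases to $1$ on $\Omega_1$. This gives \eqref{eq:W2}, hence (C1).

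Next let $\phi\in\cD(\Omega_1)$, let $e\in\IR^N$ be a unit vector, and choose $u$ with $u(x)=e\cdot x$ near $\supp\phi$. Lemma \ref{lem:key} gives
\begin{equation}\label{eq:dir}
 \norm{(\phi\circ\xi)\,g\,D\xi^te}_q\le\norm{T}\,\norm{\phi}_p.
\end{equation}
Summing over an orthonormal basis we get $\norm{\phi}_{L^q(\nu)}\le N\norm{T}\norm{\phi}_p$. So $\nu$ is a Radon measure on $\Omega_1$, and the inequality extends to bounded Borel functions with compact support. Hence $\nu=H^q\,dx$ with $\norm{H\phi}_q\le N\norm{T}\norm{\phi}_p$. For $q\le p$ the converse of H\"older's inequality yields $\norm{H}_r\le N\norm{T}$. For $q>p$ the mean of $H^q$ over a small ball $B$ is $O(|B|^{q/p-1})$, so $H=0$. This is (C2).

Finally, \eqref{eq:chain} and Lemma \ref{lem:key} with $\phi=1$ give
\begin{equation}\label{eq:mu}
 \norm{u}_{L^q(\mu)}\le\norm{Tu}+\norm{g\nabla(u\circ\xi)}_{L^q(G)}\le2\norm{T}\norm{u}
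\end{equation}
for $u\in\cD(X_1)$. By Lemma \ref{lem:smooth} and Fatou's Lemma this bound extends to $\cC(X_1)$. So $[\mu]\le4\norm{T}$ by Lemma \ref{lem:trace}.

\smallskip\noindent\textbf{Sufficiency.} Let $u\in\cD(X_1)$. By \eqref{eq:chain}, Lemma \ref{lem:trace} and H\"older's inequality,
\[ \norm{(u\circ\xi)g}\le\norm{u}_{L^q(\mu)}+\norm{H\nabla u}_q\le\big(16[\mu]+\norm{H}_r\big)\norm{u}. \]
So $u\mapsto(u\circ\xi)g$ extends to a bounded operator $T$ on $V_1$. By Lemma \ref{lem:smooth} the formula persists on $\cC(X_1)$. Step 3 in the proof of Theorem \ref{thm:rep}, with null sets of $\Omega_2$ in place of polar sets of $X_2$, gives $Tu=(\tilde u\circ\xi)g$ a.e. for all $u\in V_1$. Hence $T$ preserves disjointness, and it is a lattice homomorphism if $g\ge0$.
\end{proof}

\subsection{Exponents and Dimensions}

\begin{corollary}\label{cor:atom}
Let $q>p$ or $M<N$, and let $T:V_1\to W^{1,q}(\Omega_2)$ be bounded and disjointness preserving. Then there are at most countably many non-polar points $x_i\in X_1$ and pairwise disjoint $g_i\in W^{1,q}(\Omega_2)$ such that $Tu=\sum_i\tilde u(x_i)g_i$ for all $u\in V_1$.
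\end{corollary}

\begin{proof}
If $M<N$, then $\nu$ is carried by countably many $C^1$ images of subsets of $\IR^M$, and these are null sets. So in both cases (C2) gives $\nu=0$, that is, $D\xi=0$ a.e.

Let $v:=T\chi_k$. Consider the bounded Borel functions $\phi$ on $X_1$ for which $(\phi\circ\xi)v$ lies in $W^{1,q}(\Omega_2)$ and has gradient $(\phi\circ\xi)\nabla v$. This class contains $\cD(X_1)$ by \eqref{eq:chain}, and it is closed under bounded pointwise limits. So it contains all bounded Borel functions.

Let $w:=\zeta v$ with $\zeta\in\cD(\Omega_2)$, and let $s:=1+1/M$. Let $\alpha$ and $\beta$ be the images under $\xi$ of $|w|^s\,dy$ and $(|w|+|\nabla w|)\,dy$. The embedding $W^{1,1}(\IR^M)\subset L^s(\IR^M)$, applied to $(1_A\circ\xi)w$, gives $\alpha(A)\le C\beta(A)^s$ for all Borel sets $A$. Let $S$ be the countable set of points charged by the finite measure $\beta$. Splitting $X_1\setminus S$ into $n$ parts of equal $\beta$-measure gives $\alpha(X_1\setminus S)=O(n^{1-s})$. Hence $\xi\in S$ a.e. on $\{w\ne0\}$.

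Countably many such sets $\{w\ne0\}$ cover $G$. So $\xi$ takes countably many values on $G$ off a null set. Let $x_i$ be those values for which $g_i:=1_{\{\xi=x_i\}}g$ is not a.e. zero. They are non-polar by Step 3 in the proof of Theorem \ref{thm:rep}. For large $k$ we have $g_i=(1_{\{x_i\}}\circ\xi)T\chi_k\in W^{1,q}(\Omega_2)$.
\end{proof}

\begin{corollary}
A non-zero lattice homomorphism $W^{1,p}_0(\Omega_1)\to W^{1,q}(\Omega_2)$ exists if and only if $p>N$, or $N=1$, or both $q\le p$ and $M\ge N$.
\end{corollary}

\begin{proof}
Points of $\Omega_1$ are non-polar exactly when $p>N$ or $N=1$. So necessity follows from Corollary \ref{cor:atom}. Conversely, let $0\le g\in\cD(\Omega_2)$ be non-zero. In the first two cases let $\xi$ be constant. In the third let $\xi$ agree on $\supp g$ with an affine surjection $\IR^M\to\IR^N$ which maps $\supp g$ into $\Omega_1$.
\end{proof}

\section{Lattice Isomorphisms}\label{sec:iso}

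A homeomorphism $f$ between open subsets of $\IR^N$ is \emph{quasiconformal} if $f\in W^{1,N}_\loc$, $Df$ is invertible a.e., and $|Df|\,|(Df)^{-1}|$ is essentially bounded. For $N\ge2$ this is the usual notion, with no condition on orientation \cite{V}. For $N=1$ it means that $f$ and $f^{-1}$ are locally absolutely continuous. In all dimensions $f$ preserves null sets and $f^{-1}$ is quasiconformal.

\subsection{Almost Everywhere Injective Mappings}

The mappings we meet are not known in advance to be continuous, or to have a Jacobian of one sign. The oscillation argument in Step 3 below is the classical one for mappings of finite distortion; see \cite[Chapter 2]{HK}.

\begin{proposition}\label{prop:qc}
Let $U\subset\IR^N$ be open and let $f\in W^{1,1}_\loc(U,\IR^N)$ be injective off a null set. Suppose that $Df$ is invertible with $|Df|\,|(Df)^{-1}|\le\Lambda$ a.e., and that $\int_{B(y,\rho)}|Df|=O(\rho^{N-1})$ as $\rho\to0$ for every $y\in U$. Then $f$ agrees a.e. with a quasiconformal map of $U$ onto an open subset of $\IR^N$.
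\end{proposition}

\begin{proof}
Let $N=1$. The continuous representative is constant on no interval and maps null sets to null sets. So the images of two disjoint intervals cannot share an interval. Hence it has no local extrema, is strictly monotone on each component, and is injective.

Let $N\ge2$, let $E$ be a good set and let $J:=\det Df$. We have $|Df|^N\le\Lambda^N|J|$. If $\phi\in C^1(\IR^N)$ and $\nabla\phi\in L^N\cap L^\infty$, then \eqref{eq:area} gives
\begin{equation}\label{eq:N}
 \phi\circ f\in W^{1,N}_\loc(U),\qquad\norm{\nabla(\phi\circ f)}_N\le\Lambda\norm{\nabla\phi}_N.
\end{equation}
We only use balls $B\Subset U$ for which $f|_{\partial B}$ is the trace of $f$. For a given centre this excludes a null set of radii. Define $m_B(f(y)):=\sgn J(y)$ for $y\in B\cap E$, and $m_B:=0$ off $f(B\cap E)$. Two facts follow from Subsection \ref{ss:ad}:
\begin{enumerate}
\item[(a)] If $B\cap B'=\emptyset$, then $m_Bm_{B'}=0$.
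\item[(b)] If $m_B=0$ a.e. on a Borel set $A$, then $f(y)\notin A$ for almost all $y\in B$.
\end{enumerate}

\smallskip\noindent\textbf{Step 1:} If $Z$ is closed and $f\in Z$ a.e. on $\partial B$, then $m_B$ is a.e. constant on each component of $\IR^N\setminus Z$.

Let $\psi\in\cD(\IR^N\setminus Z)$, and let $\tau\in\cD(\IR^N)^N$ be the identity near $\supp\psi$. Replace the $i$th component of $\tau\circ f$ by $\psi\circ f$. By \eqref{eq:N} the resulting map is in $W^{1,N}(B)$, and one of its components has zero trace. So its Jacobian has integral zero:
\[ 0=\int_B(\partial_i\psi\circ f)\,J=\int m_B\,\partial_i\psi. \]

\noindent\textbf{Step 2:} The map $f$ is locally essentially bounded on a set $U'$ obtained from $U$ by removing at most one point.

Apply \eqref{eq:N} to $\phi(z)=\log\log(9+|z|^2)$. Functions in $W^{1,N}(\partial B)$ are bounded, so $f$ is essentially bounded on almost every sphere about a given point. For the corresponding ball $B$, Step 1 shows that $m_B$ is constant near infinity. If the constant is $0$, then $f\in L^\infty(B)$ by (b). By (a), it cannot be non-zero for two disjoint balls. This proves the claim, and \eqref{eq:N} now gives $f\in W^{1,N}_\loc(U')$.

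\smallskip\noindent\textbf{Step 3:} Continuity on $U'$.

Let $B=B(y,\rho)\Subset U'$, so that $m_B$ vanishes near infinity. If $f|_{\partial B}$ takes values in a closed ball, then so does $f|_B$ a.e., by Step 1 and (b). With Morrey's inequality on the sphere we get, for almost all $\rho$,
\[ \big(\operatorname{ess\,osc}_Bf\big)^N\le C\rho\int_{\partial B}|Df|^N. \]
Since $|Df|^N$ is integrable near $y$ and $\int_0d\rho/\rho=\infty$, the essential oscillation tends to $0$ as $\rho\to0$. So we may assume that $f$ is continuous on $U'$, after removing a null set from $E$.

\smallskip\noindent\textbf{Step 4:} Injectivity on $U'$.

Let $y\in U'$ and $z:=f(y)$. There are $\phi_n\in\cD(B(z,1/n))$ with $0\le\phi_n\le1$, $\phi_n(z)=1$ and $\norm{\nabla\phi_n}_N\to0$. Since $f\neq z$ a.e., \eqref{eq:N} gives $\phi_n\circ f\to0$ in $W^{1,N}_\loc$. So a subsequence tends to $0$ uniformly on almost every small sphere $\partial B$ about $y$. For such $B$ we have $z\notin f(\partial B)$, and $m_B$ is a.e. constant near $z$. This constant is non-zero, by (b) and continuity at $y$. By (a), the point $z$ has no second preimage in $U'$. By invariance of domain, $f$ is a quasiconformal map of $U'$ onto an open set.

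\smallskip\noindent\textbf{Step 5:} We may take $U'=U$.

Let $y_0\in U\setminus U'$. A quasiconformal map extends quasiconformally to an isolated boundary point, with a value in $\IR^N\cup\{\infty\}$ \cite[Theorem 17.3]{V}. Suppose that the value at $y_0$ is $\infty$. Then $f/|f|^2$ is quasiconformal near $y_0$, hence H\"older continuous. So $|f(y)|\ge c|y-y_0|^{-\gamma}$ near $y_0$, with $c,\gamma>0$. But by Poincar\'e's inequality and the growth hypothesis, the mean of $|f|$ over $B(y_0,2^{-k})$ is $O(k)$. This contradiction shows that $f$ is bounded near $y_0$.
\end{proof}

\subsection{The Structure of Lattice Isomorphisms}

In this subsection $T:V_1\to V_2$ is a lattice isomorphism. By Proposition \ref{prop:auto}, the study of arbitrary disjointness preserving linear bijections reduces to this case. Let $(\xi,g)$ and $(\eta,h)$ represent $T$ and $T^{-1}$, and put $\Lambda:=\norm{T}\norm{T^{-1}}$.

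As in \cite{B}, surjectivity gives $g>0$ and $h>0$ q.e. So preimages of polar sets under $\xi$ and $\eta$ are polar. Uniqueness of the representation of the identity gives
\begin{equation}\label{eq:inv}
 \eta\circ\xi=\mathrm{id},\qquad\xi\circ\eta=\mathrm{id},\qquad(h\circ\xi)\,g=1\qquad\text{q.e.}
\end{equation}

\begin{lemma}\label{lem:dil}
We have $p=q$ and $N=M$. Almost everywhere on $\Omega_2$, the map $\xi$ takes values in $\Omega_1$, the Jacobian $J:=\det D\xi$ is non-zero, and
\begin{equation}\label{eq:two}
 g\,|D\xi|\le\norm{T}\,|J|^{1/p},\qquad g^{-1}|(D\xi)^{-1}|\le\norm{T^{-1}}\,|J|^{-1/p}.
\end{equation}
\end{lemma}

\begin{proof}
Let $R(y)\subset\IR^M$ be the range of $D\xi(y)^t$. By \eqref{eq:chain}, every $v\in T\cD(X_1)$ satisfies
\[ \nabla v(y)-v(y)\nabla g(y)/g(y)\in R(y)\quad\text{for almost all }y. \]
By density this holds for all $v\in V_2$. Taking $v$ locally equal to $1$ and to the coordinate functions, we find $R(y)=\IR^M$ a.e. Hence $M\le N$, $\xi\in\Omega_1$ a.e., and $\nu\ne0$. So $q\le p$ by (C2). By symmetry $M=N$ and $p=q$.

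By \eqref{eq:inv}, Subsection \ref{ss:ad} applies to $\xi$ and to $\eta$. Let $E$ be a good set for $\xi$ on which $\eta\circ\xi=\mathrm{id}$. For almost all $x\in\Omega_1$ we have $\eta(x)\in E$ and $\xi(\eta(x))=x$. So $\xi(E)$ has full measure in $\Omega_1$, and $D\eta\circ\xi=(D\xi)^{-1}$ a.e. By \eqref{eq:area}, inequality \eqref{eq:dir} reads
\[ \int_{\Omega_1}|\phi|^p\,\Big(\frac{g^p|D\xi^te|^p}{|J|}\Big)\circ\eta\le\norm{T}^p\int_{\Omega_1}|\phi|^p
   \qquad(\phi\in\cD(\Omega_1)). \]
Letting $e$ run through a countable dense set of unit vectors gives the first inequality in \eqref{eq:two}. The second is the first for $T^{-1}$, composed with $\xi$.
\end{proof}

\begin{lemma}\label{lem:reg}
The maps $f:=\pi_1\circ\xi$ and $\log g$ belong to $W^{1,1}_\loc(\Omega_2)$, and
\begin{equation}\label{eq:mult}
 \big\|(|D\xi|+|\nabla\log g|)\,v\big\|_p\le3\Lambda\norm{v}\quad\text{for all }v\in V_2.
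\end{equation}
\end{lemma}

\begin{proof}
Let $v=Tu$ with $u\in\cD(X_1)$. By \eqref{eq:two} and \eqref{eq:area} we have $\norm{vD\xi}_p\le\norm{T}\norm{u}_p$. By \eqref{eq:mu} we have $\norm{v\nabla\log g}_p\le2\norm{T}\norm{u}$. Density and Fatou's Lemma give \eqref{eq:mult}. In particular $D\xi$ and $\nabla\log g$ are in $L^p_\loc(\Omega_2)$.

Let $v_k$ and $w_k$ be versions of $T\chi_k$ and $T(\chi_k\pi_1)$, the latter taken componentwise. By Lemma \ref{lem:version}(3), on almost every line parallel to an axis these functions are locally absolutely continuous in $\Omega_2$, and
\[ g>0,\qquad v_k=(\chi_k\circ\xi)g,\qquad w_k=v_kf \]
at every point. Given a point on such a line, choose $k$ with $v_k>0$ there. Near this point on the line we have $f=w_k/v_k$ and $g=v_{k+1}$. So $f$ and $\log g$ are ACL, and their partial derivatives agree a.e. with the approximate ones. A measurable ACL function with locally integrable partial derivatives is in $W^{1,1}_\loc$.
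\end{proof}

\begin{theorem}\label{thm:iso}
Let $T:V_1\to V_2$ be a lattice isomorphism. Then $p=q$ and $N=M$. There are open sets $\Omega_j'\subset\Omega_j$ of full measure such that, after a change on a polar set, $\xi$ is a quasiconformal map of $\Omega_2'$ onto $\Omega_1'$. Almost everywhere,
\begin{equation}\label{eq:sharp}
 |D\xi|\,|(D\xi)^{-1}|\le\norm{T}\norm{T^{-1}},\qquad
 \norm{T^{-1}}^{-1}\le\frac{g}{|\det D\xi|^{1/p-1/N}}\le\norm{T}.
\end{equation}
If $X_j=\Omega_j$ for $j=1,2$, then the sets $\Omega_j\setminus\Omega_j'$ are polar. If both $\Omega_j$ are topologically regular, that is, equal to the interior of their closure, then $\Omega_j'=\Omega_j$.
\end{theorem}

\begin{proof}
The first estimate in \eqref{eq:sharp} is the product of the two in \eqref{eq:two}. The second follows from \eqref{eq:two}, since $|J|^{1/N}\le|D\xi|$ and $|J|^{-1/N}\le|(D\xi)^{-1}|$.

Testing \eqref{eq:mult} with cut-off functions gives $\int_{B(y,\rho)}|Df|^p=O(\rho^{N-p})$ for each $y\in\Omega_2$. By Proposition \ref{prop:qc}, $f$ agrees a.e. with a quasiconformal map $\bar\xi$ of $\Omega_2$ into $\IR^N$. In the same way $\pi_2\circ\eta$ agrees a.e. with a quasiconformal map $\bar\eta$ of $\Omega_1$ into $\IR^N$.

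The sets $\Omega_2':=\bar\xi^{-1}(\Omega_1)$ and $\Omega_1':=\bar\eta^{-1}(\Omega_2)$ are open and of full measure. By \eqref{eq:inv} and continuity, $\bar\eta\circ\bar\xi=\mathrm{id}$ on $\Omega_2'$ and $\bar\xi\circ\bar\eta=\mathrm{id}$ on $\Omega_1'$. So $\bar\xi$ maps $\Omega_2'$ onto $\Omega_1'$, and
\begin{equation}\label{eq:prime}
 \Omega_2'=\Omega_2\cap\bar\eta(\Omega_1).
\end{equation}

We show that $f=\bar\xi$ q.e. on $\Omega_2$. Let $v_k,w_k$ be as in the proof of Lemma \ref{lem:reg}, and let $\bar\xi_i\ge c$ on a ball $B\Subset\Omega_2$. Then $(w_{k,i}-cv_k)^-\wedge\dist(\cdot,B^c)=0$ a.e., hence q.e. by Lemma \ref{lem:version}(1). So $f_i\ge c$ q.e. on $B$. The same holds for upper bounds, and countably many balls and constants give the claim. Thus $\xi=\bar\xi$ q.e. on $\Omega_2'$.

If $X_1=\Omega_1$, then $f$ takes all its values in $\Omega_1$, so $\Omega_2\setminus\Omega_2'$ is polar. The set $\bar\xi(\Omega_2)$ is open and lies in $\overline\Omega_1$. So $\Omega_2'=\Omega_2$ if $\Omega_1$ is topologically regular. The statements about $\Omega_1'$ follow by symmetry.
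\end{proof}

\subsection{The Converse}

In this subsection $N=M$, and either $V_j=W^{1,p}_0(\Omega_j)$ for both $j$ or $V_j=W^{1,p}(\Omega_j)$ for both $j$. In the first case we call an open set $\Omega'\subset\Omega$ \emph{full} if $\Omega\setminus\Omega'$ is polar. In the second case we call it full if $\Omega\setminus\Omega'$ is a null set and $W^{1,p}(\Omega')=W^{1,p}(\Omega)$.

In the first case we also have $W^{1,p}_0(\Omega')=W^{1,p}_0(\Omega)$. Indeed, let $\varphi\in\cD(\Omega)$. By Lemma \ref{lem:polar}(1) there are $0\le w_n\in\cC(\Omega)$ with $w_n\to0$ and $w_n\ge2$ on $\supp\varphi\setminus\Omega'$. The functions $\varphi(1-w_n)^+$ have compact support in $\Omega'$ and tend to $\varphi$.

\begin{theorem}\label{thm:iff}
The lattice isomorphisms $V_1\to V_2$ are exactly the maps $u\mapsto(u\circ\xi)g$ with the following properties.
\begin{enumerate}
\item[(I1)] $\xi:\Omega_2'\to\Omega_1'$ is a quasiconformal map between full subsets of $\Omega_2$ and $\Omega_1$. Its inverse is denoted by $\eta$.
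\item[(I2)] $g>0$ is comparable to $|\det D\xi|^{1/p-1/N}$ a.e., and with $h:=1/(g\circ\eta)$ we have $\log g\in W^{1,1}_\loc(\Omega_2')$ and $\log h\in W^{1,1}_\loc(\Omega_1')$.
\item[(I3)] The weights $\omega_1:=|D\eta|+|\nabla\log h|$ and $\omega_2:=|D\xi|+|\nabla\log g|$ satisfy $\norm{\omega_ju}_p\le C\norm{u}$ for $u\in V_j$.
\end{enumerate}
By Lemma \ref{lem:trace}, (I3) means that $\int_{O\cap\Omega_j}\omega_j^p\le C\Cp(O)$ for all open $O\subset X_j$.
\end{theorem}

\begin{proof}
Assume (I1) and (I2), and put $Su:=(u\circ\xi)g$ and $J:=\det D\xi$. Almost everywhere,
\[ g|D\xi|\le C|J|^{1/p},\qquad1\le|D\xi|\,|D\eta\circ\xi|,\qquad\nabla\log g=-D\xi^t\,(\nabla\log h)\circ\xi. \]
For $u\in C^\infty(\Omega_1')$ the function $Su$ has an ACL representative on $\Omega_2'$, and these relations give
\[ |Su|+|\nabla Su|\le C|J|^{1/p}\,\big(\omega_1|u|+|\nabla u|\big)\circ\xi. \]
Therefore
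\begin{equation}\label{eq:S}
 \norm{Su}_{W^{1,p}(\Omega_2')}\le C\big(\norm{\omega_1u}_p+\norm{\nabla u}_p\big).
\end{equation}

\noindent\textbf{Sufficiency.} The map $S$ preserves compactness of supports and a.e. convergence. By \eqref{eq:S}, (I3) and the density of $\cD(\Omega_1')$, respectively $C^\infty\cap W^{1,p}(\Omega_1')$, it maps $V_1$ into $V_2$. The hypotheses are symmetric in $(\xi,g)$ and $(\eta,h)$. So $v\mapsto(v\circ\eta)h$ maps $V_2$ into $V_1$, and it is the inverse of $S$.

\smallskip\noindent\textbf{Necessity.} Apply Theorem \ref{thm:iso} and Lemma \ref{lem:reg} to $T$ and $T^{-1}$. This gives everything except that $\Omega_j'$ is full in the case $V_j=W^{1,p}(\Omega_j)$.

Let $u\in W^{1,p}(\Omega_1')$ be bounded and smooth, and let $\zeta\in\cD(\Omega_1)$. By (I3) we have $\omega_1\zeta u\in L^p$, so $S(\zeta u)\in W^{1,p}(\Omega_2')$ by \eqref{eq:S}. This function vanishes a.e. on the open set $\Omega_2\setminus\bar\eta(\supp\zeta)$, which together with $\Omega_2'$ covers $\Omega_2$ by \eqref{eq:prime}. So $S(\zeta u)\in W^{1,p}(\Omega_2)$, and $\zeta u=T^{-1}S(\zeta u)\in W^{1,p}(\Omega_1)$. As $\zeta$ was arbitrary, $u\in W^{1,p}(\Omega_1)$. Such functions $u$ are dense in $W^{1,p}(\Omega_1')$. So $\Omega_1'$ is full, and by symmetry so is $\Omega_2'$.
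\end{proof}

\subsection{Sobolev Spaces with Vanishing Boundary Values: Classification}

Now let $\Omega_1,\Omega_2\subset\IR^N$ be bounded, $N\ge2$, and $d_j:=\dist(\cdot,\partial\Omega_j)$. A locally bi-Lipschitz homeomorphism $\xi:\Omega_2\to\Omega_1$ is \emph{$L$-quasihyperbolic} if
\[ |D\xi|\le L\lambda\quad\text{and}\quad|(D\xi)^{-1}|\le L/\lambda\quad\text{a.e.,}\qquad\text{where }\lambda:=(d_1\circ\xi)/d_2. \]
This says that on each component $\xi$ is $L$-bi-Lipschitz for the quasihyperbolic metrics $ds/d_j$. Such maps are quasiconformal. An open set $\Omega$ is \emph{$p$-Hardy} if $\norm{u/\dist(\cdot,\partial\Omega)}_p\le C\norm{\nabla u}_p$ for all $u\in\cD(\Omega)$. We use three known results.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item \emph{Tukia and V\"ais\"al\"a \cite[Theorem 7.12]{TV}, building on work of Sullivan.} Let $N\ne4$. If there is a $K$-quasiconformal map between two proper subdomains of $\IR^N$, then there is an $L(N,K)$-quasihyperbolic map between them.
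\item \emph{Gehring and Osgood \cite[Theorem 3]{GO}.} A $K$-quasiconformal map between proper subdomains sends sets of quasihyperbolic diameter at most $R$ to sets of quasihyperbolic diameter at most $C(N,K,R)$.
\item \emph{Lehrb\"ack \cite[Corollary 1.3]{L} and the earlier work cited there.} Let $p>1$. An open set is $p$-Hardy if its complement has upper Assouad dimension less than $N-p$. A bounded open set is $p$-Hardy if its complement has lower Assouad dimension greater than $N-p$, in particular if $p>N$.
\end{enumerate}
\end{theorem}

We write $\Omega_1\sim_p\Omega_2$ if $W^{1,p}_0(\Omega_1)$ and $W^{1,p}_0(\Omega_2)$ are lattice isomorphic.

\begin{lemma}\label{lem:qh}
If both sets are $p$-Hardy and there is a quasihyperbolic map $\xi:\Omega_2\to\Omega_1$, then $\Omega_1\sim_p\Omega_2$.
\end{lemma}

\begin{proof}
With $g:=\lambda^{N/p-1}$, conditions (I1) and (I2) hold. We have $|\nabla\log\lambda|\le(L+1)/d_2$, and $|D\xi|\le C/d_2$ because $d_1$ is bounded. So $\omega_2\le C/d_2$, and by symmetry $\omega_1\le C/d_1$. Hardy's inequality gives (I3).
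\end{proof}

\begin{theorem}\label{thm:class}
Let $\Omega_1,\Omega_2\subset\IR^N$ be non-empty bounded open sets, $N\ge2$.
\begin{enumerate}
\item For $p>N$ we have $\Omega_1\sim_p\Omega_2$ if and only if there is a quasihyperbolic map $\Omega_2\to\Omega_1$. For $N\ne4$ this holds if and only if the two sets are quasiconformally equivalent.
\item For $p=N$ we have $\Omega_1\sim_p\Omega_2$ if and only if the two sets are quasiconformally equivalent after the removal of relatively closed polar sets.
\item Let $p<N$, let both sets be topologically regular, and let $\Omega_1$ be $p$-Hardy. If $\Omega_1\sim_p\Omega_2$, then $\Omega_2$ is $p$-Hardy and quasiconformally equivalent to $\Omega_1$. For $N\ne4$ the converse holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency in (1) and (3) follows from Lemma \ref{lem:qh} and Theorem \ref{thm:known}, whose first part is applied to each component. In (2) take $g=1$: a quasiconformal map changes $\norm{\nabla u}_N$ by a bounded factor, and this is an equivalent norm on $W^{1,N}_0$. Necessity in (2) is contained in Theorem \ref{thm:iso}. In (1) and (3) that theorem gives a quasiconformal map $\xi$ of $\Omega_2$ onto $\Omega_1$, since for $p>N$ polar sets are empty.

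We finish (1). Let $y\in\Omega_2$ and $B:=B(y,d_2(y)/4)$. Testing \eqref{eq:mult} with a cut-off function gives $\int_B|\nabla\log g|^p\le Cd_2(y)^{N-p}$. By Morrey's inequality $\osc_B\log g\le C$. So by \eqref{eq:sharp} there is a number $a>0$ with $|D\xi|\le Ca$ a.e. on $B$ and $|D\eta|\le C/a$ a.e. on $\xi(B)$. Here $C$ does not depend on $y$. Let $R\le d_1(\xi(y))$ be the radius of the largest ball about $\xi(y)$ inside $\xi(B)$. On this ball $\eta$ is $C/a$-Lipschitz, and its closure meets $\xi(\partial B)$. So $d_2(y)/4\le CR/a$, that is, $a\le4C\lambda(y)$. Hence $\xi$ is locally Lipschitz with $|D\xi|\le4C^2\lambda$. The same argument for $\eta$ shows that $\xi$ is quasihyperbolic.

We finish (3). Let $p^*:=Np/(N-p)$, so that $g^{p^*}\le C|J|$ by \eqref{eq:sharp}. Let $Q$ be a Whitney cube of $\Omega_1$. By Theorem \ref{thm:known}(2), $\eta(Q)$ has bounded quasihyperbolic diameter. So $d_2$ is comparable to a constant $\rho$ on $\eta(Q)$, and $\eta(Q)$ has diameter at most $C\rho$. Hence $\int_{\eta(Q)}d_2^{-N}\le C$. For $v=Tu$, the inequalities of H\"older and Sobolev give
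\[ \int_{\eta(Q)}\frac{|v|^p}{d_2^p}\le C\norm{v}_{L^{p^*}(\eta(Q))}^p\le C\norm{u}_{L^{p^*}(Q)}^p
   \le C\int_Q\Big(|\nabla u|^p+\frac{|u|^p}{d_1^p}\Big). \]
Summing over $Q$ we get $\norm{v/d_2}_p\le C\norm{u}\le C\norm{v}\le C\norm{\nabla v}_p$.
\end{proof}

\section{Examples and Remarks}\label{sec:ex}

\begin{example}[No factorization]\label{ex:radial}
Let $B\subset\IR^N$ be the unit ball, $1\le p<N$ and $\alpha>0$. Put
\[ \xi(y):=|y|^{\alpha-1}y,\qquad g(y):=|y|^{(\alpha-1)(N-p)/p}. \]
Then (I1) and (I2) hold, and $\omega_j(x)\le C/|x|$. So (I3) follows from the classical Hardy inequality. Thus $u\mapsto(u\circ\xi)g$ is a lattice automorphism of both $W^{1,p}_0(B)$ and $W^{1,p}(B)$. By (C2), multiplication by $g$ alone is unbounded on these spaces if $\alpha<1$, and composition with $\xi$ alone is unbounded if $\alpha>1$.
\end{example}

\begin{example}[The range $1<p<N$]
We use Cantor sets in the manner of Gehring and V\"ais\"al\"a \cite{GV}. Let $Q:=(-1,1)^N$ and $0<t<1/2$. Apply the $2^N$ similarities $x\mapsto c+tx$, $c\in\{\pm\frac12\}^N$, repeatedly to $F_t^0:=\overline Q$. After $n$ steps we have a union $F_t^n$ of $2^{Nn}$ disjoint closed cubes. The set $F_t:=\bigcap_nF_t^n$ is Ahlfors regular of dimension $\delta(t):=N\log2/\log(1/t)$.

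Given $s$ and $t$, there is a bi-Lipschitz map of $\overline Q\setminus F_s^1$ onto $\overline Q\setminus F_t^1$ which is the identity on $\partial Q$ and has boundary values $c+sx\mapsto c+tx$ for $x\in\partial Q$. One may take it radial in the maximum norm about each $c$. Copying it into all cubes gives a quasihyperbolic map $Q\setminus F_s\to Q\setminus F_t$, which maps $Q\setminus F_s^n$ onto $Q\setminus F_t^n$.

(a) Let $\delta(s)<N-p<\delta(t)$. By Theorem \ref{thm:known}(3) the sets $Q$, $\IR^N\setminus F_s$ and $Q\setminus F_t$ are $p$-Hardy. Hence so is $Q\setminus F_s$. Since $F_s$ is polar, Lemma \ref{lem:qh} gives
\[ Q\sim_pQ\setminus F_t, \]
although no non-empty relatively open part of $F_t$ is polar. So the lattice $W^{1,p}_0$ does not determine the topology, even among domains whose complement has positive capacity near every boundary point.

(b) Let $\delta(s)=N-p<\delta(t)$. Put $\tau_n(x):=2^{-n}((1,0,\dots,0)+x/8)$ and
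\[ U_t:=\bigcup_{n\ge1}\tau_n(Q\setminus F_t^n). \]
The sets $U_s$ and $U_t$ are bounded, topologically regular and quasiconformally equivalent. In every ball centred in the complement of $U_t$, this complement contains a similar copy of $F_t$ of comparable diameter. So $U_t$ is $p$-Hardy by Theorem \ref{thm:known}(3).

The set $U_s$ is not $p$-Hardy. Indeed, consider on $Q\setminus F_s^n$ the function
\[ u_n:=\min\{1,\ \dist(\cdot,\partial Q),\ s^{-n}\dist(\cdot,F_s^n)\}. \]
Since $2^Ns^{N-p}=1$, the norms $\norm{\nabla u_n}_p$ are bounded. For the same reason, each set $F_s^k\setminus F_s^{k+1}$ with $1\le k\le n-2$ contributes at least a fixed positive amount to the integral in Hardy's inequality. That inequality is invariant under similarities, so it fails on $U_s$.

By Theorem \ref{thm:class}(3) we get $U_s\not\sim_pU_t$. So for $1<p<N$ quasiconformal equivalence does not imply that the lattices are isomorphic.
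\end{example}

\begin{example}[The envelope $\widehat\Omega$ is needed]
Let $\Omega_1:=(-1,0)\cup(0,1)$, and let $0\le\psi_\pm\in\cD(\Omega_2)$ be disjoint and non-zero. Then $Tu:=u(0-)\psi_-+u(0+)\psi_+$ is a lattice homomorphism on $W^{1,p}(\Omega_1)$. It vanishes on $W^{1,p}_0(\Omega_1)$, and a representation requires two different points over $0$. So neither $\Omega_1$ nor $\overline\Omega_1$ can serve as the target of $\xi$. In particular the last theorem of \cite[Section 4]{B}, where $\xi$ takes values in $\Omega_1$, does not hold as stated.
\end{example}

\begin{remark}[Infinite exponents]
For $p=\infty$ the representation fails. On the Lipschitz functions on $[0,1]$ which vanish at both ends, the limit of $n\,u(1/n)$ along a free ultrafilter is a real lattice homomorphism. It is not a multiple of a point evaluation. For $p<\infty=q$, Corollary \ref{cor:atom} applies on each bounded open subset of $\Omega_2$, with any finite exponent greater than $p$.
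\end{remark}

\begin{remark}
Theorem \ref{thm:iff} holds for all $p$ and $N$, but its geometric form is incomplete in two places. For $p>N=4$ we do not know whether quasiconformal equivalence suffices in Theorem \ref{thm:class}(1). For $p<N$ we have no criterion simpler than (I1)--(I3) outside the class in Theorem \ref{thm:class}(3).
\end{remark}

\end{document}
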